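# Thermodynamic degrees of freedom of small systems strongly coupled to the environment

Claude

*Autonomous unpublished manuscript*

Calabrese, Rondoni and Porporato proposed that the environment adds one conjugate pair of variables to the thermodynamics of a small system. We determine how many pairs are actually needed to reproduce the equilibrium states over a range of temperatures. For a broad class of finite environments there are only two possibilities. If the heat capacity of the environment does not depend on the configuration of the system, one pair is exact. Otherwise no finite number of pairs is exact, and the least number that brings the residual availability below $\varepsilon kT$ is of order $\ln(1/\varepsilon)$, with matching upper and lower bounds. For an environment of any size, coupled linearly through a bounded observable, the second alternative always occurs, and the upper bound is explicit and independent of the size. The obstruction is the motion of the complex zeros of the partition function. An ideal gas and a single particle, each acting as the environment, illustrate the results and their limits.

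## 1 Introduction

The interaction energy of a small system with its surroundings is comparable to its own energy, so its equilibrium state is not the canonical state of its bare Hamiltonian. It is governed instead by a Hamiltonian of mean force, which depends on temperature [Kirkwood, 1935]. Thermodynamics at strong coupling has been built on this quantity [Seifert, 2016; Jarzynski, 2017; Talkner and Hänggi, 2020] and recently extended to finite baths [Ding and Cates, 2026].

A second line of work enlarges the list of state variables. Hill [1963] introduced the subdivision potential, which de Miguel and Rubi [2020] related to strong coupling. Calabrese et al. [2019] postulated a single additional pair $(f,L)$ and identified $f\hat L$ with the solvation Hamiltonian of mean force. Lu and Qian [2022] derived Gibbs and Hill relations for any prescribed list of observables. These works leave open whether one additional observable, or any finite list, can represent a given environment.

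The same question arises in coarse graining. There the potential of mean force is split into energetic and entropic parts, or fitted to a model of the conditional energy distribution, in order to transfer it between temperatures [Foley et al., 2015; Pretti and Shell, 2021; Venturin and Clementi, 2026]. Approximation theory shows that analytic kernels admit separable approximations with geometrically decreasing error [Little and Reade, 1984; Quinn et al., 2019; Webb, 2025]. These are upper bounds. They do not exclude that a better choice of variables converges much faster, or is exact.

Our objective is to settle the count. We find when the one-pair theory is exact, show that no finite extension is exact in the remaining cases, and obtain the optimal order of the number of pairs at a given accuracy. The upper bounds adapt classical polynomial approximation. The classification and the lower bounds, which hold for every choice of observables, are to our knowledge new. We consider equilibrium states of a classical system with continuous coordinates.

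## 2 Thermodynamics with several conjugate pairs

### 2.1 Extended ensembles and availability

Let the microstate $x$ of the system range over a connected open set $X\subset\mathbb R^d$. Let $\beta=1/kT$ range over $I=[\beta_-,\beta_+]$, with $0<\beta_-<\beta_+$. We write $p_\beta(x)$ for the equilibrium density of the system in contact with its environment.

A *description with $m$ additional pairs* consists of measurable real functions $\hat U,\hat L_1,\dots,\hat L_m$ on $X$, independent of temperature, and arbitrary forces $f_j(\beta)$. Its ensemble is

$$
q_\beta(x)=\exp\Big\{\beta\Big[F^e(\beta)-\hat U(x)-\sum_{j=1}^m f_j(\beta)\hat L_j(x)\Big]\Big\},\tag{1}
$$

where $F^e$ normalizes $q_\beta$. For $m=1$ this is the extended canonical ensemble of Calabrese et al. [2019]. We allow $\hat U$ to differ from the bare Hamiltonian. At a single temperature any positive density has the form (1), so the content of the description is that the same observables serve throughout $I$.

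The thermodynamics of (1) is standard [Jaynes, 1957]. Suppose that the observables are linearly independent modulo constants and that the partition function is finite on an open set of parameters $(\beta,\beta f_j)$. Its logarithm is then strictly convex. The Gibbs entropy is therefore a strictly concave function of the averages $U,L_j$, it satisfies $dU=TdS-\sum_jf_jdL_j$, and its Legendre transforms are equivalent representations.

What needs proof is that $q_\beta$ is close to $p_\beta$. When the averages exist, the availability of the true state relative to (1) is

$$
\Big\langle \hat U+\sum_jf_j\hat L_j\Big\rangle_{p_\beta}-TS[p_\beta]-F^e=kT\,D(p_\beta\|q_\beta),
\qquad D(p\|q)=\int p\ln\frac pq .
$$

We therefore measure the best accuracy attainable with $m$ pairs by

$$
\varepsilon_m=\inf_{\hat U,\hat L_j,f_j}\ \sup_{\beta\in I}D(p_\beta\|q_\beta).\tag{2}
$$

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model and on $I$, but never on $m$ or on the description.

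### 2.2 Finite environments

Clamp the system at $x$. Let $N_x(E)$ be the phase volume, or the number of states, of the environment with total energy at most $E$. Then

$$
Z(x,\beta)=\int e^{-\beta E}dN_x(E),\qquad p_\beta(x)=\frac{Z(x,\beta)}{\int_XZ(x',\beta)\,dx'},
$$

where the denominator is assumed finite on $I$. The clamped heat capacity is $k\beta^2\partial_\beta^2\ln Z(x,\beta)$. We make three assumptions.

**(F1)** $Z$ is positive, and $Z$ and $\nabla_xZ$ are continuous on $X\times(0,\infty)$.

**(F2)** For each $x$ there is a lowest energy $E_0$, and $N_x(E_0+u)\ge u^\lambda$ for some $\lambda$ and all small $u>0$. For large $E$,

$$
N_x(E)=\sum_{j=0}^K(\ln E)^j\,g_j(E^{-1/h}),
$$

with $h$ a positive integer and $g_j$ meromorphic at $0$. All these data may depend on $x$.

**(F3)** $\partial_\beta^2\ln Z$ is bounded, uniformly in $x$, on an open interval containing $I$. This is used only for the upper bound.

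Assumption (F2) clearly holds for classical or quantum environments with finitely many states. It also holds for every classical energy that is semialgebraic in the environment variables, bounded below, and has sublevel sets of finite volume. Examples are confining polynomial potentials and Lennard-Jones particles in a box.

Indeed, Comte et al. [2000] proved that finite fibre volumes of a globally subanalytic family are polynomials in globally subanalytic functions and their logarithms. In one variable, globally subanalytic functions have convergent Puiseux expansions. The expansions at $E_0$ and at infinity give the two parts of (F2).

**Theorem 1.** *Under (F1)–(F3), exactly one of the following holds.*

*(i) The clamped heat capacity is independent of $x$ for $\beta\in I$. Then $Z(x,\beta)=e^{-\hat L(x)-\beta\hat U(x)}Z_0(\beta)$, and the single pair $(f,\hat L)$ with $f=kT$ is exact.*

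*(ii) The clamped heat capacity depends on $x$, and*

$$
e^{-Cm}\le\varepsilon_m\le Ce^{-cm}\qquad\text{for all } m\ge1.\tag{3}
$$

Part (i) is the familiar energy–entropy form of the potential of mean force, and follows by integrating twice in $\beta$. Part (ii) shows that there is no other exact finite description. It also shows that accuracy $\varepsilon$ requires, and is achieved by, a number of pairs of order $\ln(1/\varepsilon)$.

### 2.3 Environments of any size

Now let the interaction energy be $A(x)B(y)$, where $y$ is the microstate of a possibly infinite environment. If $H_S$ is the bare Hamiltonian and $\mu_\beta$ is the law of $B$ in the unperturbed environment, then

$$
p_\beta(x)\propto e^{-\beta H_S(x)}M_\beta(A(x)),\qquad M_\beta(z)=\int e^{-\beta zb}\,d\mu_\beta(b).\tag{4}
$$

**(L1)** $H_S$ and $A$ are $C^1$, and $e^{-\beta H_S}$ is integrable for $\beta\in I$. The function $A$ is nonconstant, with values in $[a_-,a_+]$.

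**(L2)** $\mu_\beta$ is weakly continuous on $I$. The smallest interval containing its support is a fixed $[b_-,b_+]$, with $b_-<b_+$.

For a finite classical environment, (L2) holds for every bounded $B$ that is not almost surely constant, because the Gibbs measures have the same null sets. For an infinite environment, no analyticity in temperature is required.

**Theorem 2.** *Under (L1) and (L2), set $g=\beta_+(a_+-a_-)(b_+-b_-)/4$. Then for all $m\ge1$,*

$$
e^{-Cm}\le\varepsilon_m\le18\,g^2(1+g^2)^2\,e^{-2m\operatorname{arsinh}(1/g)}.\tag{5}
$$

*The upper bound is achieved with $\hat U=H_S$ and $\hat L_j=A^j$.*

In both theorems the lower bound will be proved even for the $L^1$ distance between $p_\beta$ and $q_\beta$.

## 3 Complex zeros and the number of pairs

### 3.1 Sufficiency of logarithmically many pairs

A bound on energy fluctuations keeps the zeros of a partition function away from the real axis, which permits polynomial approximation.

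**Lemma 1.** *Let $M(z)=\int e^{-zE}d\omega(E)$ with $\omega$ a nonzero positive measure, and let $z_0$ be real and $\alpha,\sigma>0$. Suppose that $M$ is finite and $(\ln M)''\le\sigma^2$ on a real neighbourhood of $|z-z_0|\le(\alpha^2+\sigma^{-2})^{1/2}$. Put $g=\alpha\sigma$. For $m\ge1$, the Chebyshev truncation of degree $m$ approximates $\ln M$ on $[z_0-\alpha,z_0+\alpha]$ within*

$$
\eta=6g(1+g^2)\,e^{-m\operatorname{arsinh}(1/g)}.
$$

*Proof.* Write $z=u+i\theta$ with $|\theta|\le1/\sigma$. Take averages with weight $e^{-uE}d\omega$, and let $\tilde E=E-\langle E\rangle$. The function $\varphi=\langle e^{-i\theta\tilde E}\rangle$ satisfies $|\varphi-1|\le\theta^2\sigma^2/2\le1/2$. Hence $M(z)\neq0$ and

$$
|(\ln M)''(z)|=\left|\frac{\langle\tilde E^2e^{-i\theta\tilde E}\rangle}{\varphi}-\frac{\langle\tilde Ee^{-i\theta\tilde E}\rangle^2}{\varphi^2}\right|\le6\sigma^2 .
$$

Consider the ellipse with foci $z_0\pm\alpha$ and minor semiaxis $1/\sigma$. Inside it, $\ln M$ differs from its tangent at $z_0$ by at most $G=3(1+g^2)$. Its Bernstein parameter is $\varrho=e^{\operatorname{arsinh}(1/g)}\ge1+1/g$. The truncation error is at most $2G\varrho^{-m}/(\varrho-1)$ [Trefethen, 2013, Theorem 8.2], which gives the claim. ∎

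Suppose that $q$ is the normalization of $pe^{-\psi}$, with $|\psi|\le\eta$. Hoeffding's lemma gives

$$
D(p\|q)=\langle\psi\rangle_p+\ln\langle e^{-\psi}\rangle_p\le\eta^2/2.\tag{6}
$$

For Theorem 1, apply Lemma 1 to $Z(x,\cdot)$ on $I$. By (F3), one sufficiently large $\sigma$ serves for all $x$. In the resulting polynomial in $\beta$, the coefficient of $\beta$ defines $-\hat U$, and the other $m$ coefficients define the $\hat L_j$. Equation (6) gives the upper bound in (3).

For Theorem 2, apply Lemma 1 to $M_\beta$ on $[a_-,a_+]$. We may take $\sigma=\beta_+(b_+-b_-)/2$, since every law on $[b_-,b_+]$ has variance at most $(b_+-b_-)^2/4$. The constant term of the polynomial is absorbed in $F^e$, and (6) gives the upper bound in (5).

### 3.2 Moving zeros

We next show that a single moving zero, however far from the real axis, prevents faster convergence. Zeros are always counted with multiplicity. The proof uses a power-sum estimate in the manner of Turán [1984]. It also compares successive distances with singular values, as in the analysis of greedy algorithms [DeVore et al., 2013].

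**Lemma 2.** *Let $F_s(z)$, with $s$ in a compact interval, be entire in $z$, jointly continuous in $(s,z)$, and positive for real $z$. Suppose that the $F_s$ do not all have the same zeros. Let $J$ be a nondegenerate compact real interval. For every $n\ge1$ there are $s_1,\dots,s_{2n}$ such that*

$$
\max_\nu\ \sup_J|\ln F_{s_\nu}-w_\nu|\ge e^{-Cn}
$$

*whenever the functions $w_1,\dots,w_{2n}$ span a space of dimension at most $n$. The constant $C$ is independent of $n$.*

*Proof.* **Localization.** At some point $\zeta$, the order of vanishing of $F_s$ is not constant in $s$. It is therefore not locally constant at some $s_*$, where it must equal some $r\ge1$. Choose a closed disc $|z-\zeta|\le R$ containing no other zero of $F_{s_*}$, and call its boundary $\Gamma$. Choose a bounded connected open set $\Omega\supset J\cup\Gamma$ whose closure contains no zero of $F_{s_*}$.

Restrict $s$ to a small interval around $s_*$. Then $v_s=F_s'/F_s$ is holomorphic and uniformly bounded on $\Omega$. By Rouché's theorem $F_s$ has exactly $r$ zeros in the disc. In the coordinate $\xi=(z-\zeta)/R$, denote them by $\xi_1(s),\dots,\xi_r(s)$.

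The function $\max_l|\xi_l(s)|$ is continuous, vanishes at $s_*$, and is not identically zero. It therefore takes every value in some interval $[0,\ell]$ with $0<\ell<1$.

**Choice of the parameters.** Suppose $s_1,\dots,s_\nu$ have been chosen, with $\nu\ge0$. Let $P(\xi)$ be the monic polynomial whose roots are the $r\nu$ corresponding zeros.

By Chebyshev's theorem, a monic polynomial of degree $r\nu$ has modulus at least $(\ell/4)^{r\nu}$ somewhere on $[0,\ell]$. Apply this to the polynomial whose roots are the moduli of the roots of $P$, and use $|\xi-\xi'|\ge\big||\xi|-|\xi'|\big|$. We obtain $u\in[0,\ell]$ such that $|P|\ge(\ell/4)^{r\nu}$ on the circle $|\xi|=u$.

Choose $s_{\nu+1}$ so that $F_{s_{\nu+1}}$ has a zero on this circle. Set

$$
\pi_l=P(\xi_l(s_{\nu+1})),\qquad \tau=\max_l|\pi_l|\ge(\ell/4)^{r\nu}.
$$

There is a $j\in\{1,\dots,r\}$ with

$$
\Big|\sum_{l=1}^r\pi_l^j\Big|\ge(\tau/2)^j.\tag{7}
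$$

Otherwise, Newton's identities would give $|e_j|\le(\tau/2)^j$ by induction, where $e_j$ are the elementary symmetric functions of the $\pi_l$. For a root of modulus $\tau$, the equation $\prod_l(\pi-\pi_l)=0$ would then give $1\le\sum_{j=1}^r2^{-j}$, which is false.

Consider the functional

$$
\Lambda(v)=\frac1{2\pi i}\oint_\Gamma P(\xi)^j\,v(z)\,dz .
$$

By the residue theorem it annihilates $v_{s_1},\dots,v_{s_\nu}$ and maps $v_{s_{\nu+1}}$ to the sum in (7). Its norm on $L^2(\Gamma)$, with normalized arc length, is at most $R\,2^{r\nu j}$. Hence

$$
\operatorname{dist}\big(v_{s_{\nu+1}},\operatorname{span}\{v_{s_1},\dots,v_{s_\nu}\}\big)\ge R^{-1}\Big[\tfrac12(\ell/8)^{r\nu}\Big]^r\ge e^{-C(\nu+1)}.
$$

Define $V:\mathbb C^{2n}\to L^2(\Gamma)$ by $V\gamma=\sum_\nu\gamma_\nu v_{s_\nu}$. The product of its singular values is the square root of the Gram determinant, which is the product of these distances. It is thus at least $e^{-Cn^2}$.

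**Comparison with an approximation.** Suppose that $|\ln F_{s_\nu}-w_\nu|\le\eta$ on $J$ for all $\nu$, with $0<\eta\le1$. The vectors $\gamma$ with $\sum\gamma_\nu w_\nu=0$ form a subspace of dimension at least $n$.

For a unit vector in this subspace, $\Phi=\sum\gamma_\nu\ln F_{s_\nu}$ satisfies $|\Phi|\le\eta\sqrt{2n}$ and $|\Phi''|\le C\sqrt n$ on $J$. Taylor's formula with step $\sqrt\eta\,|J|/2$ gives $|\Phi'|\le C\sqrt{n\eta}$ on $J$. Moreover, $\Phi'=\sum\gamma_\nu v_{s_\nu}$ is holomorphic and bounded by $C\sqrt n$ on $\Omega$. The two-constants theorem [Ransford, 1995] then yields

$$
\sup_\Gamma|\Phi'|\le C\sqrt n\,\eta^{\vartheta},
$$

where $\vartheta>0$ depends only on $\Omega$, $J$ and $\Gamma$.

By the min–max principle, $n$ singular values of $V$ are at most $C\sqrt n\,\eta^\vartheta$. The other $n$ are at most $C\sqrt n$. Therefore $e^{-Cn^2}\le(Cn\eta^\vartheta)^n$, and so $\eta\ge e^{-Cn}$. ∎

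### 3.3 Rigidity of the density of states

To use Lemma 2 we must know that some zero moves. For finite environments, the relevant zeros are those in complex temperature [Fisher, 1965]. They may lie outside the half-plane where the partition integral converges, so we first continue $Z$.

**Lemma 3.** *If $N$ satisfies (F2), then $F(t)=Z(e^t)$ extends to an entire function with*

$$
\ln|F(t)|\le C\,(1+|t|+e^{\operatorname{Re}t}).\tag{8}
$$

*If two such functions $F_0,F_1$ have the same zeros, then $\ln(F_1/F_0)=a+a'e^t+\kappa t$, with $a,a'$ real and $\kappa$ rational.*

*Proof.* **Continuation.** By (F2), for $\tau_0>0$ large, $\tilde N(\tau)=N(e^\tau)$ is holomorphic near $\operatorname{Re}\tau\ge\tau_0$, and $|\tilde N'(\tau)|\le Ce^{C|\tau|}$ there. Energies up to $e^{\tau_0}$ contribute an entire function of exponential type in $\beta$, which obeys (8). The remaining contribution is

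$$
\int_{\tau_0}^\infty\exp(-e^{t+\tau})\,\tilde N'(\tau)\,d\tau .
$$

Replace the path by one running vertically from $\tau_0$ to $\tau_0-i\theta$, and then horizontally to $+\infty-i\theta$. The integral is holomorphic for $|\operatorname{Im}t-\theta|<\pi/2$. By Cauchy's theorem these functions agree on overlaps, so they define an entire function.

For $t=u+i\theta$, the vertical part is at most $C|\theta|\exp(e^{u+\tau_0}+C|\theta|)$. The horizontal part is at most

$$
Ce^{C|\theta|}\int_{\mathbb R}\exp(-e^{u+v})e^{Cv}dv\le C'e^{C|\theta|-Cu}.
$$

This proves (8).

**Determination by the zeros.** Shift both lowest energies to zero. This multiplies each $F_j$ by a factor $\exp(E_0e^t)$, which preserves both the zeros and (8). Each partition function is now nonincreasing, and is at least $e^{-1}N(1/\beta)\ge e^{-1}\beta^{-\lambda}$ for large $\beta$. Together with (8) for $t\le0$, this gives

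$$
|\ln F_j(t)|\le C(1+|t|)\qquad\text{for real }t.\tag{9}
$$

Let $\rho$ be the entire logarithm of $F_1/F_0$ that is real on the real axis. Consider a circle with real centre $t_0$ and radius $R$. By subharmonicity, the mean of $\big|\ln|F_j|\big|$ on it is at most $2\max\ln^+|F_j|+|\ln F_j(t_0)|$. Since $\operatorname{Im}\rho(t_0)=0$, Schwarz's integral formula gives

$$
|\rho(t)|\le7\sum_{j=0,1}\Big(2\max_{|t'-t_0|=R}\ln^+|F_j(t')|+|\ln F_j(t_0)|\Big)
\quad\text{for }|t-t_0|\le\tfrac34R .
$$

Taking $t_0=0$ shows that $|\rho(t)|\le Ce^{2|t|}$. Taking $t_0=-R$ puts the circle in the left half-plane, where (8) and (9) give $|\rho(R(-1\pm i)/2)|\le C(1+R)$.

With (9), it follows that $(\rho(t)-\rho(0))/t$ is an entire function of exponential type, bounded on the three rays $\arg t=0,\pm3\pi/4$. The sectors between these rays have openings smaller than $\pi$. By the Phragmén–Lindelöf and Liouville theorems the function is constant, so $\rho(t)=a+\kappa t$.

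Finally, (F2) gives $N_j(E)\sim c_jE^{\kappa_j}(\ln E)^{n_j}$ as $E\to\infty$, with $\kappa_j$ rational. From $Z=\beta\int e^{-\beta E}N\,dE$ we obtain $\ln F_j(t)/t\to-\kappa_j$ as $t\to-\infty$. Thus $\kappa=\kappa_0-\kappa_1$ is rational. Undoing the energy shifts adds the term $a'e^t$. ∎

**Finite environments.** Suppose that the clamped heat capacity depends on $x$. Then there are three points of $I$ for which the second divided difference $\Delta(x)$ of $\ln Z(x,\cdot)$ is not constant in $x$. By (F1) and the connectedness of $X$, we have $\nabla\Delta\ne0$ somewhere. Choose a closed cube $Q\subset X$ and a segment $x_s$ in $Q$ along which $\Delta$ is strictly monotone. Put $F_s(t)=Z(x_s,e^t)$.

For each integer $C$, the set of $s$ for which (8) holds with that constant is closed, by Montel's theorem and continuity on the real axis. These sets cover the segment. By Baire's theorem one of them contains an interval, and on this interval $F_s(t)$ is jointly continuous by Vitali's theorem.

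If all these $F_s$ had the same zeros, Lemma 3 would make every difference $\Delta(x_s)-\Delta(x_{s'})$ a rational multiple of the second divided difference of $\ln\beta$. Then $\Delta$ would take only countably many values on an interval where it is strictly monotone, which is impossible. Lemma 2 therefore applies to this family, with $J=\ln I$.

**Linear coupling.** Here the roles of the variables are exchanged: the parameter is $\beta$, and the entire function is $M_\beta(z)$ from (4). It has exponential type, is positive for real $z$, and is jointly continuous by (L2).

If $M_\beta$ and $M_{\beta'}$ had the same zeros, Hadamard's factorization and $M_\beta(0)=M_{\beta'}(0)=1$ would give $M_\beta(z)=e^{az}M_{\beta'}(z)$. However,

$$
\lim_{z\to+\infty}z^{-1}\ln\big[M_\beta(z)M_\beta(-z)\big]=\beta(b_+-b_-),
$$

so that $\beta=\beta'$. Lemma 2 therefore applies again. We take $J=A(Q)$, where $Q\subset X$ is a closed cube on which $A$ is not constant.

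### 3.4 Necessity of logarithmically many pairs

Lemma 2 concerns uniform errors in logarithms, whereas (2) controls only probabilities. The next lemma connects the two without assuming any regularity of the $\hat L_j$. In both settings, $\ln p_\beta$ is bounded and Lipschitz on $Q$, uniformly for $\beta\in I$.

**Lemma 4.** *There is $\delta_0>0$ with the following property. Suppose that $\|p_\beta-q_\beta\|_1\le\delta$ for all $\beta\in I$, where $0<\delta\le\delta_0$. For any collection of at most $\delta^{-1/4}$ values $\beta_l\in I$, there is a map $x\mapsto x'$ of $Q$ into itself such that*

$$
|\ln p_{\beta_l}(x)-\ln q_{\beta_l}(x')|\le C\delta^{1/(4d)}\qquad\text{for all }x\in Q\text{ and all }l.
$$

*Proof.* Wherever $|\ln(p_\beta/q_\beta)|>\sqrt\delta$, we have $|p_\beta-q_\beta|\ge p_\beta\sqrt\delta/2$. Since $p_\beta\ge c$ on $Q$, this happens on a subset of $Q$ of volume at most $C\sqrt\delta$. The union of these subsets over the $\beta_l$ has volume at most $C\delta^{1/4}$. Every $x\in Q$ is therefore within $C\delta^{1/(4d)}$ of a point $x'\in Q$ outside the union. The Lipschitz bound completes the proof. ∎

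Take any description with $m$ pairs and $\sup_\beta\|p_\beta-q_\beta\|_1\le\delta$. We show that $\delta\ge e^{-Cm}$, and may assume $0<\delta\le\delta_0$.

For Theorem 1, use $\lfloor\delta^{-1/4}\rfloor$ equally spaced values $\beta_l$ covering $I$, and let $\beta'$ be the one nearest to $\beta$. The function $\ln Z$ is uniformly Lipschitz in $\beta$ on $Q\times I$, because it is convex in $\beta$ and bounded on a larger compact interval. Lemma 4 gives, uniformly on $Q\times I$,

$$
\ln Z(x,\beta)=G(\beta')-\beta'\hat U(x')-\sum_{j=1}^m\beta'f_j(\beta')\hat L_j(x')+O(\delta^{1/(4d)}),
$$

where $G$ collects the normalizations. As functions of $\beta$, the approximants lie in one space of dimension at most $m+2$. Lemma 2 with $n=m+2$ yields $C\delta^{1/(4d)}\ge e^{-C(m+2)}$.

For Theorem 2, set $n=m+3$ and take the $2n$ values of $\beta$ supplied by Lemma 2. If $2n>\delta^{-1/4}$, then $\delta>(2m+6)^{-4}$ and we are done. Otherwise, apply Lemma 4 to these values, and for each $z\in J$ choose $x(z)\in Q$ with $A(x(z))=z$. By (4), each $\ln M_{\beta_l}(z)$ lies within $C\delta^{1/(4d)}$ of the span of the $m+3$ functions

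$$
1,\qquad H_S(x(z)),\qquad \hat U(x(z)'),\qquad \hat L_j(x(z)').
$$

Lemma 2 yields $C\delta^{1/(4d)}\ge e^{-C(m+3)}$.

In both cases $\delta\ge e^{-Cm}$ after enlarging $C$. Pinsker's inequality, $D(p\|q)\ge\frac12\|p-q\|_1^2$, gives the lower bounds in (3) and (5). This completes the proofs of Theorems 1 and 2.

## 4 Ideal gas as the environment

An ideal gas shows why an infinite environment needs a restriction on the coupling. Place $\mathcal N$ independent particles in a volume $V$. Let their potential take distinct nonzero values $u_1,\dots,u_n$ on regions of smooth, bounded volumes $v_1(x),\dots,v_n(x)$, and let it vanish elsewhere. Then

$$
p_\beta(x)\propto e^{-\beta H_S(x)}\Big[1+\frac1V\sum_{j=1}^nv_j(x)(e^{-\beta u_j}-1)\Big]^{\mathcal N},
$$

which is covered by Theorem 1. In the thermodynamic limit at density $\rho_0$, the zeros leave every bounded region and

$$
\ln p_\beta(x)=-\beta H_S(x)+\rho_0\sum_{j=1}^nv_j(x)(e^{-\beta u_j}-1)+\text{const}.
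$$

Suppose that $1,H_S,v_1,\dots,v_n$ are linearly independent. The functions $\beta$ and $e^{-\beta u_j}-1$ are also independent, so the $\ln p_\beta$ span $n+1$ dimensions modulo constants. An exact description then requires precisely $n$ additional pairs.

Every finite number can thus occur for an infinite environment. The assumptions on the coupling in Theorem 2 cannot be dropped, and the lower bound in Theorem 1 cannot be uniform in the size of the environment.

## 5 Single particle as the environment

Both alternatives of Theorem 1 already occur when the environment is one particle on a line. We omit its kinetic factor, which does not depend on $x$.

In a harmonic well of stiffness $\chi(x)$, the partition function is $Z\propto e^{-\beta H_S(x)}[\beta\chi(x)]^{-1/2}$. Alternative (i) holds with $\hat U=H_S$, $\hat L=\frac12\ln\chi$ and $f=kT$. The one-pair theory is exact, and its force is purely entropic.

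Calabrese et al. [2019] consider a particle in a box of length $L_0$ under an imposed constant force. One pair describes that particle exactly. Now let the force be the fluctuating coordinate $x\in(a_-,a_+)$ of a small system, with $a_->0$, and regard the particle as its environment. Then

$$
Z(x,\beta)=e^{-\beta H_S(x)}\,\frac{1-e^{-\beta xL_0}}{\beta x}.
$$

The zeros $\beta=2\pi in/(xL_0)$, $n\neq0$, move with $x$, and no finite number of pairs is exact. Theorem 2 applies with $g=\beta_+L_0(a_+-a_-)/4$. For $g=1$ it gives

$$
e^{-Cm}\le\varepsilon_m\le72\,(1+\sqrt2)^{-2m}.
$$

Finally, let the particle move in the potential $\phi\max(|y|-x,0)$, with $\phi>0$. This is a box of half-width $x>0$ with soft walls, and

$$
Z(x,\beta)=2e^{-\beta H_S(x)}\Big(x+\frac1{\beta\phi}\Big).
$$

Its only zero in the $\beta$-plane is $-1/(\phi x)$, where the partition integral does not converge. The motion of this zero nevertheless forces alternative (ii), which illustrates the need for the continuation in Lemma 3.

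## 6 Conclusions

We determined the number of thermodynamic degrees of freedom that an environment adds to a small system (Section 2). For finite environments satisfying (F1)–(F3), the one-pair ensemble of Calabrese et al. [2019] is exact if and only if the clamped heat capacity is independent of the configuration. Otherwise the optimal number of pairs at accuracy $\varepsilon$ is of order $\ln(1/\varepsilon)$. The same law holds for environments of any size under (L1) and (L2), and there the coupling strength $g$ alone determines a sufficient number of pairs.

Both bounds come from the complex zeros of the partition function (Section 3). Their distance from the real axis allows geometric convergence, and their motion forbids anything faster. The ideal gas marks the limits of the dichotomy (Section 4), and a single particle realizes both alternatives (Section 5).

We have determined the order of growth, but not the constant multiplying $\ln(1/\varepsilon)$. If pressure or chemical potential also varies, the lower bounds remain valid whenever the assumptions hold along one temperature line. The optimal count in that larger setting remains open.

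## References

Calabrese, S., Rondoni, L., and Porporato, A. (2019). Thermodynamics of fluctuations in small systems interacting with the environment. arXiv:1909.09479.

Comte, G., Lion, J.-M., and Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques. *Illinois J. Math.*, 44:884–888.

de Miguel, R. and Rubi, J. M. (2020). Strong coupling and nonextensive thermodynamics. *Entropy*, 22:975.

DeVore, R., Petrova, G., and Wojtaszczyk, P. (2013). Greedy algorithms for reduced bases in Banach spaces. *Constr. Approx.*, 37:455–466.

Ding, M. and Cates, M. E. (2026). Statistical and stochastic thermodynamics in classical Hamiltonian systems without a large heat bath. arXiv:2607.06814.

Fisher, M. E. (1965). The nature of critical points. In *Lectures in Theoretical Physics*, vol. 7C. University of Colorado Press.

Foley, T. T., Shell, M. S., and Noid, W. G. (2015). The impact of resolution upon entropy and information in coarse-grained models. *J. Chem. Phys.*, 143:243104.

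Hill, T. L. (1963). *Thermodynamics of Small Systems*. Benjamin.

Jarzynski, C. (2017). Stochastic and macroscopic thermodynamics of strongly coupled systems. *Phys. Rev. X*, 7:011008.

Jaynes, E. T. (1957). Information theory and statistical mechanics. *Phys. Rev.*, 106:620–630.

Kirkwood, J. G. (1935). Statistical mechanics of fluid mixtures. *J. Chem. Phys.*, 3:300–313.

Little, G. and Reade, J. B. (1984). Eigenvalues of analytic kernels. *SIAM J. Math. Anal.*, 15:133–136.

Lu, Z. and Qian, H. (2022). Emergence and breaking of duality symmetry in generalized fundamental thermodynamic relations. *Phys. Rev. Lett.*, 128:150603.

Pretti, E. and Shell, M. S. (2021). A microcanonical approach to temperature-transferable coarse-grained models using the relative entropy. *J. Chem. Phys.*, 155:094102.

Quinn, K. N., Wilber, H., Townsend, A., and Sethna, J. P. (2019). Chebyshev approximation and the global geometry of model predictions. *Phys. Rev. Lett.*, 122:158302; arXiv:1809.08280.

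Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge University Press.

Seifert, U. (2016). First and second law of thermodynamics at strong coupling. *Phys. Rev. Lett.*, 116:020601.

Talkner, P. and Hänggi, P. (2020). Colloquium: Statistical mechanics and thermodynamics at strong coupling: Quantum and classical. *Rev. Mod. Phys.*, 92:041002.

Trefethen, L. N. (2013). *Approximation Theory and Approximation Practice*. SIAM.

Turán, P. (1984). *On a New Method of Analysis and Its Applications*. Wiley.

Venturin, J. and Clementi, C. (2026). Temperature transferable machine learned coarse grained model for proteins. arXiv:2606.14111.

Webb, M. (2025). Low-rank approximation of analytic kernels. arXiv:2509.14017.
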